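\documentclass[pre,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Propagative, diffusive and localized wave packets in harmonic solids with the same dynamical structure factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean free path of sound in a glass is usually read from the width of the dynamical structure factor (DSF), and the Ioffe-Regel criterion built on this width is used to separate propagative from diffusive vibrations. We test both steps in a family of three-dimensional disordered harmonic solids for which the DSF and the energy density of a wave packet can be calculated exactly, at any disorder strength and at all times. All these solids have the same DSF, with Rayleigh damping and an Ioffe-Regel crossover. Yet the attenuation length of the packet takes every value between the DSF mean free path and infinity. At one and the same frequency, on either side of the Ioffe-Regel limit, energy transport is ballistic in one solid, diffusive in others, and absent in a layered solid that also has this DSF. We further derive from the equations of motion the envelope seen in simulations of amorphous silicon: a Beer-Lambert front followed by a $1/x$ tail. This mixed regime is shown to occur arbitrarily far above the Ioffe-Regel limit.
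\end{abstract}

\maketitle

\section{Introduction}

The vibrations of an amorphous solid are commonly divided into propagons, diffusons and locons~\cite{Allen}. The first boundary is located with the dynamical structure factor (DSF), which scattering experiments can measure. A damped harmonic oscillator (DHO) fit gives a mean free path, and the Ioffe-Regel limit is reached when this length falls to half a wavelength. The DSF, however, describes an averaged amplitude, whereas transport concerns energy.

Beltukov, Parshin, Giordano and Tanguy~\cite{BPGT} compared the two by simulating plane wave packets in amorphous silicon. Well below the Ioffe-Regel limit, the energy envelope decayed exponentially over the DSF mean free path. Above it they found only diffusion, with an envelope $\propto1/x$. In between, a front coexisted with a diffusive after-shock, and they estimated the crossover distance by matching two assumed profiles. Their work leaves open whether this scenario can be derived from the equations of motion, and how much of it the DSF determines.

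Later studies related the damping rate to elastic fluctuations~\cite{Kapteijns} and to non-affine forces~\cite{Szamel}, or reproduced it with continuum laws~\cite{Luo}. Controlled results on the energy itself cover weak disorder on the kinetic time scale~\cite{LS}, or long waves before they scatter~\cite{DGR}. For the related Anderson model, diffusion has been proved on long but finite time scales~\cite{BDH}, and a proof for all times has recently been proposed~\cite{Gao}. Both need weak disorder, and so do not reach the Ioffe-Regel limit.

There are also reasons to doubt that one-particle data fix transport. Scattering and transport mean free paths differ for anisotropic scatterers~\cite{Sheng}. The Ioffe-Regel parameter at the mobility edge is found numerically to be non-universal~\cite{Skipetrov}. The closest exact result is that of Simon~\cite{Simon83}: several tight-binding models with Lorentzian potentials, random or quasiperiodic, share one density of states. These operators are unbounded below and cannot be dynamical matrices.

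Here we answer both questions with stable harmonic solids that can be solved without any small parameter. They have exactly the same DSF, and they realize ballistic, diffusive and localized transport at the same frequency. We know of no earlier example of this, nor of an exact solution for a wave packet across the Ioffe-Regel crossover. The construction borrows two ideas. One is the form $M=AA^T$ of a stable dynamical matrix~\cite{BKP}. The other is the directed network, known from directed waves and chiral metals, in which ladder diagrams are exact~\cite{SKR,CD,CS}.

Section~\ref{sec:model} defines the solids and the observables. Section~\ref{sec:exact} gives the exact DSF and energy density. Section~\ref{sec:env} deduces the regimes of transport, the transition between them, and the characteristic lengths. The longer estimates are in the appendices.

\section{Model}
\label{sec:model}

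\subsection{Model solids}

The cells $j=(x,y,z)$ form a bcc lattice, with $x,y,z$ integers of equal parity. Four chains cross each cell, along the diagonals ${\bf e}_\sigma=(\sigma_x,\sigma_y,1)$ with $\sigma_x,\sigma_y=\pm1$. Each chain has two atoms of unit mass in the cell, both assigned the coordinates $j$. An atom has two transverse displacement components, written as one complex number $u_y+iu_z$. A cell is thus described by two vectors $u_1,u_2\in\mathbb C^4$, indexed by $\sigma$.

Let $T$ shift every displacement to the next atom of its chain: from atom 1 to atom 2 of cell $j$, and from there to atom 1 of cell $j+{\bf e}_\sigma$. Let $G$ act within each cell as
\begin{equation}
G_j\binom{u_1}{u_2}=\frac{1}{1-K_j}\binom{u_1-K_ju_2}{u_2-K_ju_1},\quad K_j=i\epsilon\Sigma_j .
\end{equation}
Here $\epsilon>0$ is the disorder strength, and $\Sigma_j$ is the matrix
\begin{equation}
\begin{pmatrix}0&\zeta_j\\ \bar\zeta_j&0\end{pmatrix},\qquad |\zeta_j|=1,
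\end{equation}
acting either on the index $\sigma_x$ or on the index $\sigma_y$. The map $G_j$ preserves $u_1+u_2$ and multiplies $u_1-u_2$ by the unitary matrix $(1+K_j)/(1-K_j)$. Hence $U=TG$ is unitary and leaves uniform displacements unchanged.

The potential energy is $\frac12|u-Uu|^2$, so the dynamical matrix is
\begin{equation}
M=\Omega^2=2-U-U^\dagger .
\end{equation}
In Cartesian components it is real, symmetric, non-negative and of finite range, and it obeys the acoustic sum rule. The frequencies lie in $[0,2]$. For $\epsilon=0$ it describes ordinary uncoupled chains. Appendix~\ref{app:rigid} shows how to make the solid rigid without changing any mode above an arbitrarily small frequency.

We consider two kinds of disorder, with all phases uniformly distributed.
\begin{itemize}
\item In the \emph{$p$-solid}, $0\le p\le1$, the cells are independent. The matrix $\Sigma_j$ acts on $\sigma_x$ with probability $p$, and on $\sigma_y$ otherwise.
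\item In the \emph{layered solid}, every $\Sigma_j$ acts on $\sigma_x$, and $\zeta_j=\zeta_x$ is drawn independently for each layer $x$.
\end{itemize}
Brackets $\langle\cdots\rangle$ denote the disorder average in the infinite system, and $c,C$ denote positive constants.

\subsection{Structure factor}

Let ${\bf 1}_j$ be the unit displacement along $y$ of the eight atoms of cell $j$. The DSF of the mass current, normalized to unit area, is defined by
\begin{equation}
\int g(\omega)S({\bf q},\omega)\,d\omega=\frac18\sum_je^{-i{\bf q}\cdot j}\langle{\bf 1}_j^\dagger g(\Omega){\bf 1}_0\rangle
\label{eq:Sdef}
\end{equation}
for all continuous $g$. We write $S(q,\omega)$ when ${\bf q}$ is along $x$.

\subsection{Excitation and observables}

As in Ref.~\cite{BPGT}, a coherent pulse is applied to one layer:
\begin{equation}
\ddot u+Mu=F(t)f,\qquad f=\sum_{j:\,x=0}{\bf 1}_j .
\end{equation}
The complex force $F(t)=\int\hat F(\omega)e^{-i\omega t}d\omega/2\pi$ is circularly polarized. Its spectrum is smooth and supported in a closed interval $J\subset(0,\omega_m)$, where $\omega_m=\min(2,1/\epsilon)$. We study the kinetic energy per cell of layer $x$ and its envelope,
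\begin{equation}
E(x,t)=\tfrac12\langle|\dot u_j(t)|^2\rangle,\qquad P(x)=\sup_tE(x,t).
\end{equation}

The velocity is $\dot u=g_t(\Omega)f$, with
\begin{equation}
g_t(\omega)=\int_{-\infty}^t\cos[\omega(t-t')]F(t')\,dt' .
\end{equation}
This function differs from $\frac12\hat F(\omega)e^{-i\omega t}$ by at most $\int_t^\infty|F|$. The pulse therefore leaves behind the packet $\frac12\hat F(\Omega)e^{-i\Omega t}f$. By Eq.~(\ref{eq:Sdef}), its kinetic energy summed over $x$ is
\begin{equation}
{\cal E}_0=\int w\,d\omega,\quad w(\omega)=|\hat F(\omega)|^2\!\int_{-\pi}^{\pi}\!\frac{dq}{2\pi}S(q,\omega).
\label{eq:w}
\end{equation}

The DSF also fixes the mean atomic velocity in layer $x$,
\begin{equation}
V(x,t)=\int_{-\pi}^{\pi}\frac{dq}{2\pi}e^{iqx}\int g_t(\omega)S(q,\omega)\,d\omega .
\end{equation}
Since a variance is non-negative,
\begin{equation}
E(x,t)\ge4|V(x,t)|^2 .
\label{eq:bound}
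\end{equation}
This is the classical separation of the coherent intensity~\cite{Foldy}. It does not depend on the model, apart from the factor 4, which is half the mass of a cell.

For quasi-monochromatic pulses we take $F(t)=e^{-i\omega_0t}F_0(t/\tau)$, with a fixed smooth $\hat F_0$ supported in $[-1,1]$ and $\max|F_0|=1$. Their effective duration is $\tau_e=\int|F|^2dt$.

\section{Exact propagation of wave packets}
\label{sec:exact}

\subsection{Scattering by one cell}

Put $\omega=2\sin(\theta/2)$ and $\lambda=e^{i\theta}$, so that $\omega^2=2-\lambda-1/\lambda$. The Jacobi-Anger expansion gives $\cos\Omega t=\sum_nJ_{2n}(2t)U^n$, and $\int_0^\infty J_{2n}(2t)e^{i\omega t}dt=\lambda^{|n|}/\sqrt{4-\omega^2}$. Hence
\begin{equation}
\dot u(t)=\sum_{n\in\mathbb Z}c_{|n|}(t)U^nf,\quad c_n=\int\frac{d\omega}{2\pi}h\,\lambda^ne^{-i\omega t},
\label{eq:series}
\end{equation}
with $h=\hat F/\sqrt{4-\omega^2}$. The terms $n>0$ form a wave moving up in $z$, and the terms $n<0$ a wave moving down.

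The $c_n$ decrease faster than any power of $n$. By unitarity and finite range, the entries of $U^nf$ are at most $C(1+|n|)$. We may therefore work with
\begin{equation}
\psi(\lambda)=\sum_{n\ge0}\lambda^nU^nf=f+\lambda U\psi
\end{equation}
for $|\lambda|<1$, and let $|\lambda|\to1$ after the frequency integrations.

Let $a,b\in\mathbb C^4$ be the amplitudes entering and leaving a cell, so that $a_\sigma(j+{\bf e}_\sigma)=b_\sigma(j)$. With ${\bf n}=\delta_{x0}(1,1,1,1)^T$, the equation for $\psi$ reads $\psi_1=a+{\bf n}$ and
\begin{equation}
\binom{\psi_2-{\bf n}}{b}=\lambda G_j\binom{\psi_1}{\psi_2}.
\label{eq:cell}
\end{equation}
Using $K_j^2=-\epsilon^2$, its solution is
\begin{align}
\psi_2&=\frac{1+(1-\lambda)K_j}{\Delta}\,[\lambda a+(1+\lambda-K_j){\bf n}],\label{eq:psi2}\\
b&=(\alpha+\beta\Sigma_j)a+(b_0+b_1\Sigma_j){\bf n},\label{eq:b}
\end{align}
where $\Delta=1+\epsilon^2(1-\lambda)^2$ has no zero for $|\lambda|\le1$, and
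\begin{align}
\alpha&=\lambda^2(1-\epsilon^2\omega^2)/\Delta,&\beta&=i\epsilon\omega^2\lambda^2/\Delta,\nonumber\\
b_0&=\lambda+\lambda^2/\Delta,&b_1&=i\epsilon\lambda^2(1-\lambda)/\Delta .
\end{align}

For $0<\omega<\omega_m$ one has $|\Delta|^2=(1-\epsilon^2\omega^2)^2+\epsilon^2\omega^4$. We can then define $k(\omega)$, $\phi(\omega)$ and $l(\omega)$ by
\begin{gather}
\alpha=e^{ik}\cos\phi=e^{ik-1/2l},\qquad\beta=ie^{ik}\sin\phi,\nonumber\\
k=2\theta-\arg\Delta,\qquad\tan\phi=\frac{\epsilon\omega^2}{1-\epsilon^2\omega^2}.
\label{eq:kl}
\end{gather}
The angle $\phi\in(0,\pi/2)$ increases strictly with $\omega$.

From now on a prime means evaluation at a second frequency $\omega'$. For $x\ne0$, averaging Eq.~(\ref{eq:psi2}) over $\Sigma_j$ at fixed $a,a'$ turns $\psi'^\dagger\psi$ into ${\cal N}a'^\dagger a$, with
\begin{equation}
{\cal N}=1+\lambda\bar\lambda'\,\frac{1+\epsilon^2(1-\lambda)(1-\bar\lambda')}{\Delta\bar\Delta'} .
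\end{equation}
The unitarity of $G_j$ in Eq.~(\ref{eq:cell}) gives $a'^\dagger a-b'^\dagger b=(1-\lambda\bar\lambda')\psi'^\dagger\psi$. Its average is the Ward identity
\begin{equation}
1-\alpha\bar\alpha'-\beta\bar\beta'=(1-\lambda\bar\lambda'){\cal N}.
\label{eq:ward}
\end{equation}
Letting $\omega'\to\omega$, we obtain the group velocity
\begin{equation}
v=\frac{d\omega}{dk}=\frac{\sqrt{1-\omega^2/4}}{{\cal N}(\omega,\omega)}>0 .
\label{eq:v}
\end{equation}

\subsection{The common structure factor}

\emph{For every continuous $g$, the matrix $\langle g(\Omega)\rangle$ is the same in all the $p$-solids and in the layered solid.} In particular they have the same density of states, and the same DSF at all ${\bf q}$ and $\omega$.

To see this, write a matrix element of $(1-\lambda U)^{-1}$ as a sum over paths from cell to cell. The sum is finite, since $z$ increases by one at each step. Each passage through a cell, including the first and the last, contributes a function of $K_j$. Such a function is a non-random scalar plus a non-random multiple of $\Sigma_j$. It suffices to show that every path containing a factor $\Sigma_j$ averages to zero. In a $p$-solid this is immediate, because the cells of a path are distinct and $\langle\Sigma_j\rangle=0$.

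In the layered solid a path may return to a layer. However, the disorder distribution is invariant under $\zeta_x\to e^{i(\varphi_0+\varphi_1x)}\zeta_x$. A turn from $\sigma_x=-1$ to $+1$ carries a factor $\zeta_x$, and the opposite turn carries $\bar\zeta_x$. The two kinds of turn alternate. If their numbers differ, the average over $\varphi_0$ vanishes.

If their numbers are equal, pair the first turn with the second, the third with the fourth, and so on. Between the two turns of a pair the path advances by at least one layer, in the same direction for all pairs. The path thus acquires a factor $e^{-im\varphi_1}$ with $m\ge1$, and again averages to zero. So $\langle U^n\rangle$ is common to all the solids for $n\ge0$. Taking adjoints and polynomial approximations gives the claim.

The DSF follows by dropping $\Sigma_j$ in Eqs.~(\ref{eq:psi2}) and (\ref{eq:b}). The mean of $a_\sigma$ is $b_0\alpha^{|x|-1}$ if $\sigma_xx>0$, and zero otherwise. For $x\neq0$ this gives
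\begin{equation}
\tfrac18\langle{\bf 1}_j^\dagger\psi\rangle=\frac{b_0^2}{4\lambda}\,\alpha^{|x|-1}.
\label{eq:mean}
\end{equation}
At $x=0$ we may set $a=0$ in the mean. For $|\lambda|=1$, Eq.~(\ref{eq:cell}) then gives $2\,{\rm Re}\,{\bf 1}_j^\dagger\psi-8=|b|^2$. The average of the right side is $4{\cal C}(\omega,\omega)$, where
\begin{equation}
{\cal C}=b_0\bar b_0'+b_1\bar b_1' .
\end{equation}
The spectral density in $\theta$ is $(2\,{\rm Re}\,{\cal G}-1)/2\pi$, with ${\cal G}=\sum_xe^{-iqx}\frac18\langle{\bf 1}_j^\dagger\psi\rangle$. Adding the equal contributions of $\pm\theta$, we find
\begin{equation}
S(q,\omega)=\frac{1}{\pi\sqrt{4-\omega^2}}\Big[{\cal C}(\omega,\omega)+{\rm Re}\sum_\pm\frac{b_0^2/\lambda}{e^{\pm iq}-\alpha}\Big].
\label{eq:S}
\end{equation}

A scan at constant frequency has poles at $q=\pm k\pm i/2l$. Thus $l$ is the mean free path contained in the DSF. By Eq.~(\ref{eq:mean}), it is exactly the decay length of the coherent intensity at each frequency.

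At low frequency $v\to1/2$ and $1/l\simeq\epsilon^2\omega^4$. Equation~(\ref{eq:S}) then becomes a narrow DHO line with the Rayleigh width $\Gamma=v/l$. For $\epsilon\ge1/2$, $l\to0$ as $\omega\to\omega_m$, while $k$ stays bounded. The product $kl$ then takes all positive values, on both sides of the Ioffe-Regel limit $kl=\pi$.

\subsection{Kinetic energy density}

We now take a $p$-solid and define
\begin{equation}
I_\pm(x)=\frac12\sum_{\sigma:\,\sigma_x=\pm1}\langle a_\sigma\bar a'_\sigma\rangle .
\end{equation}
The amplitude $a(j)$ depends only on cells of smaller $z$, so it is independent of $\Sigma_j$. Its mean vanishes at $x=0$. Equation~(\ref{eq:b}) therefore gives, without approximation,
\begin{equation}
I_\pm(x\pm1)={\cal A}I_\pm(x)+{\cal B}I_\mp(x)+{\cal C}\delta_{x0},
\label{eq:two}
\end{equation}
with ${\cal A}=\alpha\bar\alpha'+(1-p)\beta\bar\beta'$ and ${\cal B}=p\beta\bar\beta'$. These are the equations of a persistent random walk~\cite{Goldstein}, here with complex weights.

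For $|\lambda|,|\lambda'|<1$, Eq.~(\ref{eq:ward}) and the Cauchy-Schwarz inequality give $|{\cal A}|+|{\cal B}|<1$. The bounded solution is then unique. The Fourier transform in $x$ of $I_++I_-$ is
\begin{equation}
\frac{2{\cal C}(\cos q-{\cal A}+{\cal B})}{(e^{iq}-{\cal A})(e^{-iq}-{\cal A})-{\cal B}^2}.
\label{eq:FT}
\end{equation}
Inverting it for $x\ne0$ gives $I_++I_-={\cal C}Q_x$, where
\begin{gather}
Q_x=\frac{1-({\cal A}-{\cal B})^2}{2{\cal A}^2\sinh\kappa}\,e^{-\kappa|x|},\qquad{\rm Re}\,\kappa>0,\label{eq:Q}\\
4\sinh^2\frac\kappa2=\frac{(1-{\cal A}-{\cal B})(1-{\cal A}+{\cal B})}{{\cal A}}.\label{eq:kappa}
\end{gather}

It remains to add the downward wave. Let $R$ be the inversion $j\to-j$ combined with the exchange of atoms 1 and 2. Then $RTR=T^{-1}$, $Rf=Gf=f$, and $G^{-1}$ is obtained by $K_j\to-K_j$. It follows that
\begin{equation}
U^{-n}f=G^{-1}R\,\tilde U^nf ,
\end{equation}
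where $\tilde U$ is built from $\tilde K_j=-K_{-j}$ and has the same distribution as $U$. The two waves therefore carry the same mean energy in each layer.

They do not interfere on average for $x\ne0$. In cell $j$ they are functions of $K_j$ applied to incoming amplitudes $a$ and $\tilde a$, which depend on lower and on higher cells respectively. By independence, the cross term is a multiple of $\langle\tilde a\rangle^\dagger\langle a\rangle$. This vanishes, since the two means occupy opposite values of $\sigma_x$.

With $\nu=\omega-\omega'$, we arrive at
\begin{equation}
E(x,t)=\iint\frac{d\omega\,d\omega'}{2\pi}\,H\,Q_x\,e^{-i\nu t},\quad H=\frac{h\bar h'{\cal N}{\cal C}}{\pi}.
\label{eq:E}
\end{equation}
\emph{This formula is exact for all $\epsilon$, $p$, $t$ and $x\ne0$.} Equations~(\ref{eq:w}), (\ref{eq:v}) and (\ref{eq:S}) give $H(\omega,\omega)=w/2v$.

We still have to justify the limit $|\lambda|\to1$. At real frequencies in $J$,
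\begin{align}
{\cal A}+{\cal B}&=e^{i(k-k')}\cos(\phi-\phi'),\nonumber\\
{\cal B}&=e^{i(k-k')}p\sin\phi\sin\phi' .
\label{eq:AB}
\end{align}
So $|{\cal A}|+|{\cal B}|<1$ for $\nu\ne0$. The denominator of Eq.~(\ref{eq:FT}) then has no zero, and ${\rm Re}\,\kappa$ stays positive. Near $\nu=0$ and for $p>0$, Eqs.~(\ref{eq:ward}) and (\ref{eq:kappa}) give $|\kappa|^2\ge c|1-\lambda\bar\lambda'|$. Hence $|Q_x|\le C|\nu|^{-1/2}$ uniformly in the limit, and dominated convergence applies. For $p=0$, $Q_x={\cal A}^{|x|-1}$ is bounded.

\section{Envelope of the wave packets}
\label{sec:env}

\subsection{Three regimes at the same frequency}

The results of this subsection hold for any value of $kl$. We take $x\ge1$, and define a length $L$ by ${\cal A}(\omega,\omega)=e^{-1/L}$, that is
\begin{equation}
1-e^{-1/L}=p\,(1-e^{-1/l}).
\label{eq:L}
\end{equation}

The solid with $p=0$ is \emph{propagative}. For a quasi-monochromatic pulse, Eq.~(\ref{eq:AB}) gives ${\cal A}=\exp[i\nu/v+O(\tau^{-2})]$. As $\tau\to\infty$ with $x=o(\tau^2)$, the integral (\ref{eq:E}) factorizes:
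\begin{equation}
E(x,t)=\frac{{\cal E}_0}{2v\tau_e}\left[|F(t-x/v)|^2+o(1)\right].
\label{eq:ball}
\end{equation}
The front travels arbitrarily many times its own width without attenuation, however broad the DSF is.

The solids with $p>0$ are \emph{diffusive}. For small $\nu$, Eqs.~(\ref{eq:kappa}) and (\ref{eq:AB}) give $\kappa^2=-(i\nu/D)[1+O(\nu)]$, with
\begin{equation}
D(\omega)=\frac{v}{2\,(e^{1/L}-1)} .
\label{eq:D}
\end{equation}
The prefactor of the exponential in Eq.~(\ref{eq:Q}) is $(v/D\kappa)[1+O(\nu)]$. Since ${\rm Re}\,\kappa>0$ for $\nu\neq0$, compactness gives ${\rm Re}\,\kappa\ge c|\nu|^{1/2}$ on $J\times J$. So $|Q_x|\le C|\nu|^{-1/2}\exp(-cx|\nu|^{1/2})$.

We compare Eq.~(\ref{eq:E}) with the heat kernel, extended by zero to $t\le0$,
\begin{equation}
\Phi_D(x,t)=\frac{e^{-x^2/4Dt}}{\sqrt{4\pi Dt}}=\int\frac{d\nu}{2\pi}\frac{e^{-x\sqrt{-i\nu/D}-i\nu t}}{2\sqrt{-i\nu D}} .
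\label{eq:heat}
\end{equation}
In the variable $\nu x^2$, the bound on $Q_x$ allows dominated convergence as $x\to\infty$. Time enters only through a phase, so the result is uniform in $t$:
\begin{equation}
E(x,t)=\int w(\omega)\,\Phi_{D(\omega)}(x,t)\,d\omega+o(1/x).
\label{eq:diff}
\end{equation}
Taking the maximum over time, we find
\begin{equation}
\lim_{x\to\infty}xP(x)=\max_{t>0}\int w\,\Phi_D(1,t)\,d\omega\le\frac{{\cal E}_0}{\sqrt{2\pi e}} .
\label{eq:tail}
\end{equation}
This proves the $1/x$ law of Ref.~\cite{BPGT} in these solids. The coefficient proposed there is an upper bound, reached in the limit of a narrow spectrum.

For a long pulse no front is seen at any distance. Fix $p>0$ and $\omega_0$, and let $\tau\to\infty$. The same expansions show that $Q_x/2v$ differs from the Fourier transform of $\Phi_{D(\omega_0)}$ by $o(1)|\nu|^{-1/2}$, uniformly in $x$. Therefore
\begin{equation}
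E=\frac{{\cal E}_0}{\tau_e}\int|F(t')|^2\Phi_D(x,t-t')\,dt'+o\Big(\frac{{\cal E}_0}{\sqrt\tau}\Big),
\label{eq:pure}
\end{equation}
which is the response of the heat equation to the injected power.

Finally, the layered solid is \emph{localized} along $x$. We show in Appendix~\ref{app:loc} that
\begin{equation}
\limsup_{t\to\infty}E(x,t)\le Ce^{-|x|/\xi},
\label{eq:loc}
\end{equation}
where
\begin{equation}
e^{-1/\xi}=\max_{\omega\in J}\int_0^{2\pi}\frac{d\varphi}{2\pi}\frac{\cos\phi}{|1-e^{i\varphi}\sin\phi|}<1 .
\label{eq:xi}
\end{equation}

\subsection{Transition from the front to the diffusive tail}

The mixed regime requires a pulse shorter than $L/v$, but long enough not to disperse. Fix $\epsilon$, a frequency $\omega_1<\omega_m$, and an exponent $1/2<\gamma<1$. Let $L=L(\omega_0)\to\infty$, with $0<\omega_0\le\omega_1$, $0<p\le1$ and $\tau=L^\gamma$. Appendix~\ref{app:mixed} shows that, uniformly in $x\ge1$,
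\begin{equation}
\frac{P(x)}{{\cal E}_0}=[1+o(1)]\max\left\{\frac{e^{-x/L}}{2v\tau_e},\frac{1}{\sqrt{2\pi e}\,(x+L)}\right\}.
\label{eq:P}
\end{equation}

The first term is a Beer-Lambert front, which arrives at $t\simeq x/v$. The second is the after-shock, which peaks at $t\simeq x^2/2D$. They are equal at
\begin{equation}
x_t=-L\,W_{-1}\!\left(-\sqrt{\frac{2}{\pi e}}\,\frac{v\tau_e}{L}\right)+o(L),
\label{eq:xt}
\end{equation}
where $W_{-1}$ is the lower real branch of the Lambert function.

This confirms the form of the estimate in Ref.~\cite{BPGT}, with two changes. The length is $L$ rather than the DSF mean free path. Also, for the Gaussian value $\tau_e=\sqrt\pi\,\tau_{\rm exc}$ the argument is twice the one given there, because each of the two fronts carries half of ${\cal E}_0$.

The limit $L\to\infty$ can be reached by lowering the frequency at fixed $p$. It can also be reached by lowering $p$ at fixed frequency. The mixed regime therefore exists for arbitrarily small $kl$.

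\subsection{Mean free path and attenuation length}

By Eq.~(\ref{eq:P}), $L$ is the length that an exponential fit of the front returns. By Eq.~(\ref{eq:L}), it covers the whole interval $[l,\infty]$ as $p$ decreases from 1 to 0, while the DSF does not change. Far below the Ioffe-Regel limit $L\simeq l/p$. An accurate DHO fit can thus underestimate the attenuation length by any factor.

For $p=1$ one has $L=l$ at all frequencies. As $\omega_0\to0$, Eq.~(\ref{eq:mean}) gives $|V|\simeq|F(t-x/v)|e^{-x/2l}$ for $x<x_t$, and ${\cal E}_0\simeq4\tau_e$. The front then attains the lower bound (\ref{eq:bound}) to leading order.

Even for $p=1$, the DHO estimate $l_{\rm DHO}=\Gamma^{-1}d\omega_q/dq$ departs from $l$ as the line broadens. Here $\omega_q=|\tilde\omega|$ and $\Gamma=-2\,{\rm Im}\,\tilde\omega$, where $\tilde\omega$ is the complex root of $k+i/2l=q$ at real $q$.

Keep first only $k=\omega/v$ and $1/l\propto\omega^4$. Setting $\tilde\omega=vqZ$ and $\delta=1/[2q\,l(vq)]$ gives $Z+i\delta Z^4=1$. Hence $Z=1-i\delta-4\delta^2+22i\delta^3+\dots$, with $\delta\propto q^3$. To relative order $\delta^2$,
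\begin{align}
\omega_q&=vq(1-\tfrac72\delta^2),&\Gamma&=2vq\delta(1-22\delta^2),\nonumber\\
\frac{d\omega_q}{dq}&=v(1-\tfrac{49}2\delta^2),&l(\omega_q)&=\frac{1+14\delta^2}{2q\delta},
\end{align}
and therefore
\begin{equation}
\frac{l}{l_{\rm DHO}}=1+\Big[\frac{33}{8}+O(q^2)\Big]\frac{\Gamma^2}{\omega_q^2}.
\end{equation}
The neglected terms of $k$ and $l$ produce only the $O(q^2)$ correction, since the ratio is even in $\delta$ and equals one at $\delta=0$. The sign agrees with the excess observed in Ref.~\cite{BPGT} near the Ioffe-Regel limit.

\section{Discussion and conclusion}

One DSF has been shown to be compatible with four behaviors of a wave packet, at any value of the Ioffe-Regel parameter: 1) an undamped front, Eq.~(\ref{eq:ball}); 2) a damped front with a diffusive after-shock, Eq.~(\ref{eq:P}); 3) pure diffusion, Eq.~(\ref{eq:pure}); and 4) localization, Eq.~(\ref{eq:loc}). Crossing the Ioffe-Regel limit is therefore neither necessary nor sufficient for a packet to lose its propagative front. No other criterion based on the DSF alone can decide the regime for all harmonic solids.

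The DSF measures the rate at which energy leaves the coherent wave. It does not record the direction this energy takes, nor how it interferes afterwards. In our solids the front is visible when $v\tau_e\ll L$ and absent when $v\tau_e\gg L$. A pulse lasts at least about one period, so for $L\simeq l$ this suggests that the front must disappear by the Ioffe-Regel limit. We read the agreement found in amorphous silicon as information on how that material scatters sound.

The model has clear limitations. It is designed to be solvable and is strongly anisotropic, since waves are never reflected along $z$. Like the random matrix model of Ref.~\cite{BKP}, it is not invariant under rotations. Its finite-range version is only marginally stable, and none of its members has been shown to have a mobility edge. Our formulas are therefore not quantitative predictions for amorphous silicon. It remains open whether isotropy and short-range correlations, taken together, bound the ratio $L/l$ from above.

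\appendix

\section{Uniform estimate of the envelope}
\label{app:mixed}

Put $X=x/L$, $\Lambda=L/\tau$ and $s=-i\nu L/v$, so that $|s|\le C\Lambda$. Since $1/L\le C\omega_0^4$, we have $\omega_0\tau\ge cL^{1/4}$. Across the spectrum of the pulse, $\sin\phi$, $v$, ${\cal N}$ and ${\cal C}$ are thus constant to relative accuracy $O(L^{-1/4})$. Also $L/\tau^2=L^{1-2\gamma}\to0$. Equation~(\ref{eq:AB}) gives
\begin{gather}
{\cal A}=e^{-\eta/L},\qquad\eta=1+s+O(L^{-c}),\nonumber\\
{\cal B}=\frac{1+o(1)}{L},\qquad1-{\cal A}-{\cal B}=\frac sL[1+o(1)].
\end{gather}

We split $Q_x={\cal A}^{x-1}+(Q_x-{\cal A}^{x-1})$ and measure energies in units of ${\cal E}_0/L$. The claimed envelope is then of order $\max[\Lambda e^{-X},1/(1+X)]$.

For $X\le\ln^2L$ one has ${\cal A}^{x-1}=e^{-X(1+s)}[1+o(1)]$. This term contributes the front
\begin{equation}
\frac{L}{2v\tau_e}e^{-X}\left[|F(t-x/v)|^2+o(1)\right].
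\label{eq:front}
\end{equation}
For larger $X$ it contributes at most $C\Lambda e^{-X/2}=o(1/X)$.

Since $\int|H(\omega,\omega-\nu)|\,d\omega\le C{\cal E}_0$, the second term contributes at most $C\int|ds|\sup_\omega|Q_x-{\cal A}^{x-1}|$. We cut this integral at a large fixed value $|s|=s_*$.

For $|s|\ge s_*$, Eq.~(\ref{eq:kappa}) reads $\cosh\kappa=\cosh(\eta/L)-{\cal B}^2/2{\cal A}$. So $(L\kappa)^2=\eta^2+O(1)$, and the root with positive real part is $L\kappa=\eta+O(1/|s|)$. Moreover
\begin{equation}
\frac{1-({\cal A}-{\cal B})^2}{2{\cal A}\sinh\kappa}=\frac{\sinh(\eta/L)+O(1/L)}{\sinh\kappa}=1+O(|s|^{-1}).
\end{equation}
Hence $|Q_x-{\cal A}^{x-1}|\le C(1+X)e^{-X/2}/|s|$. This range contributes $O[(1+X)e^{-X/2}\ln L]$.

For $|s|\le s_*$, Eq.~(\ref{eq:kappa}) gives $(L\kappa)^2=s(2+s)[1+o(1)]$, and
\begin{equation}
Q_x=[1+o(1)]\sqrt{\frac{2+s}{s}}\;e^{-X\sqrt{s(2+s)}\,[1+o(1)]}.
\end{equation}
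As $s$ is imaginary and bounded, $|Q_x|\le C|s|^{-1/2}e^{-cX\sqrt{|s|}}$. Its contribution is always $O(1)$. When $X\to\infty$, dominated convergence in the variable $sX^2$ and Eq.~(\ref{eq:heat}) show that it equals $L\Phi_D(x,t)+o(1/X)$, uniformly in $t$. The subtracted term ${\cal A}^{x-1}$ gives $O(e^{-X/2})$ in this range.

We now collect the terms. For $X\le\frac12\ln\Lambda$ the front has height at least $c\sqrt\Lambda$, while everything else is $O(\ln L)$. For $X\ge\frac12\ln\Lambda$, the energy is the front (\ref{eq:front}) plus $L\Phi_D$, up to $o(1/X)$.

These last two terms do not overlap in time. For $t\le2x/v$ one has $Dt/x^2\le C/X$, so $L\Phi_D=o(1/X)$. For $t\ge2x/v$ one has $F(t-x/v)=o(1)$. The maximum of the sum is therefore asymptotically the larger of the two maxima. Since $\max_t\Phi_D=1/(\sqrt{2\pi e}\,x)$, this is Eq.~(\ref{eq:P}).

\section{Localization in the layered solid}
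\label{app:loc}

We combine the composition of random reflection phases~\cite{ATAF} with spectral averaging, as used for unitary operators in Ref.~\cite{Simon06}.

The response does not depend on $y$, $z$ or $\sigma_y$, so the problem is one-dimensional, with two channels $\sigma_x=\pm1$. Restrict it to $|x|\le N$, closing the ends by $a_-(N)=b_+(N)$ and $a_+(-N)=\zeta_*b_-(-N)$. Here $\zeta_*$ is another independent uniform phase. The resulting matrix $U$ is unitary. Its normalized eigenvectors satisfy $\psi_n=\lambda_nU\psi_n$, and obey Eqs.~(\ref{eq:psi2}) and (\ref{eq:b}) without source.

Take an eigenvector with frequency in $J$. Induction from the right end gives $a_-(x)=r_xb_+(x)$ and
\begin{equation}
a_+(x+1)=b_+(x)=\frac{\alpha\,a_+(x)}{1-\beta\zeta_xr_x}.
\end{equation}
Here $r_x$ is a function of $\lambda$ and $\zeta_{x+1},\dots,\zeta_N$, and $|r_x|=1$ because $\alpha+\beta\Sigma_j$ is unitary. It follows that $|\psi_n(x)|\le C|a_+(x)|$. For $x\ge0$ we also have $|a_+(x)|=Y_x(\lambda_n)|a_+(0)|$, with
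\begin{equation}
Y_x(\lambda)=\prod_{m=0}^{x-1}\frac{|\alpha|}{|1-\beta\zeta_mr_m|}.
\end{equation}

At all times, the amplitude in layer $x$ of the packet $\frac12\hat F(\Omega)e^{-i\Omega t}f$ is at most a constant times
\begin{equation}
\sum_{\omega_n\in J}|\psi_n(0)||\psi_n(x)|\le C\int_{\omega\in J}Y_x(\lambda)\,d\mu(\lambda),
\label{eq:corr}
\end{equation}
where $\mu$ is the spectral measure of atom 1 of the $+$ chain in cell 0.

Fix the phases with $x\ge0$ and average over the others. A path that returns to this atom makes at least one excursion into $x<0$, entering on the $-$ chain and leaving on the $+$ chain. Rotating all the phases on the left by $e^{i\varphi}$ multiplies each excursion by $e^{i\varphi}$. All non-zero Fourier coefficients of $\mu$ therefore average to zero, and the averaged measure is uniform on the circle.

The function $Y_x$ does not depend on these phases. Averaging it at fixed $\lambda$ over $\zeta_0$, then $\zeta_1$, and so on, gives the $x$th power of the integral in Eq.~(\ref{eq:xi}). That integral is less than one, because its integrand is not constant and has mean square one.

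The amplitude of the packet is bounded, and by Eq.~(\ref{eq:corr}) its mean is at most $Ce^{-x/\xi}$. Its mean square thus obeys a bound of the same form, uniformly in $N$ and $t$. The packet is a continuous function of $U$ applied to $f$, so we can let $N\to\infty$ at fixed $t$. Negative $x$ follow by symmetry. The true velocity differs from the packet by at most $C\int_t^\infty|F|$, which gives Eq.~(\ref{eq:loc}).

\section{A rigid version of the model}
\label{app:rigid}

Let $M_0$ be the dynamical matrix of a connected periodic network of finite-range scalar springs on the same atoms. Choose any $\omega_*>0$ and a smooth function $0\le\chi\le1$, equal to 1 near zero and to 0 above $\omega_*^2$. In the spirit of Ref.~\cite{BKP}, set
\begin{equation}
M_*=M+\frac{\omega_*^2}{\|M_0\|}\,\chi(M)M_0\chi(M).
\end{equation}
Polynomial approximation of $\chi$ shows that the added force constants decay faster than any power of the distance. The sum rule still holds, since $\chi(M)$ preserves uniform displacements.

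Writing $u=\chi(M)u+[1-\chi(M)]u$ and using $[1-\chi(M)]^2\le CM$, we obtain
\begin{equation}
M_0\le2\chi(M)M_0\chi(M)+2\|M_0\|[1-\chi(M)]^2\le CM_* .
\end{equation}
The new solid therefore resists every deformation at least as strongly as a crystal with springs $1/C$.

The spectral subspaces $M>\omega_*^2$ and $M\le\omega_*^2$ are invariant under $M_*$. On the first $M_*=M$, and on the second $M_*\le2\omega_*^2$. Above the frequency $\sqrt2\,\omega_*$, both the DSF and the packet left behind by a pulse are thus exactly those of $M$. In that range, rigid solids with the same DSF are again ballistic, diffusive or localized.

\end{document}
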